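\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\Han}{\operatorname{Han}}
\newcommand{\Mult}{\operatorname{Mult}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Riesz factorization in complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a normalized complete Nevanlinna--Pick space. By theorems of Jury--Martin and Hartz, each element of $\cH\odot\cH$ is a product of two elements of $\cH$. We extend this to the whole range of exponents: $\cH^p\odot\cH^q=\cH^p\cdot\cH^q=\cH^r$ whenever $0<p,q\le\infty$ and $1/r=1/p+1/q$, with constants independent of $\cH$. Here $\cH^\infty$ is the multiplier algebra, and for $1\le p<\infty$ the space $\cH^p$ is the one introduced by Aleman, Hartz, McCarthy and Richter. The main step is to show that the common factor in the Jury--Martin theorem can be chosen to have positive real part as an operator.

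For the Drury--Arveson space $H^2_d$, $d<\infty$, we also show that a function factors as soon as its radial derivative lies in $H^2_d\odot RH^2_d$. Dually, the bounded Hankel forms on $H^2_d$ are characterized by a Carleson measure condition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cH$ is a Hilbert function space on a set $\Omega$ with a normalized \emph{complete Nevanlinna--Pick (CNP)} kernel
\begin{equation}
k(x,y)=k_y(x)=\frac1{1-\la u(x),u(y)\ra},
\end{equation}
where $u:\Omega\to\mathbb B^d$, $d\le\infty$, vanishes at a base point $x_0$. After identifying points we may assume that $u$ is injective. We write $\|\cdot\|$ for the norm of $\cH$ and $\cM$ for its multiplier algebra. Outside Theorem~\ref{thm:DA} and its proof, constants depend only on the exponents involved, and never on $\cH$.

Jury and Martin \cite[Theorem 1.1]{JM} proved that a square summable sequence in $\cH$ can be written as $f_n=\varphi_nF$, where $(\varphi_n)$ is a contractive column multiplier, $F$ is cyclic, and $\|F\|^2\le\sum\|f_n\|^2$. Their factor $F$ was characterized intrinsically in \cite{AHMR-free}. In the Hardy space, $H^p$ theory rests on the possibility of raising $F$ to complex powers. We shall find a common factor whose powers can be controlled in every CNP space.

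\begin{defn}
Let $\cP$ be the cone of functions $U$ on $\Omega$ for which $(U(x)+\overline{U(y)})k(x,y)$ is a positive kernel. Let $\cP_+$ consist of those $U\in\cP$ with $\Re U>0$ everywhere. Powers of such functions are principal powers.

For a function $h$ on $\Omega$ and $0<p<\infty$ put
\begin{align*}
\Delta_h(\lambda)&=\inf\{1-|\psi(x_0)|:\ \|\psi\|_\cM\le1,\ \|\psi h\|_\cM\le\lambda\},\\
\|h\|_p^p&=p\int_0^\infty\lambda^{p-1}\Delta_h(\lambda)\,d\lambda ,
\end{align*}
and let $\cH^p=\{h:\|h\|_p<\infty\}$. Set $\cH^\infty=\cM$ and $\|\cdot\|_\infty=\|\cdot\|_\cM$.
\end{defn}

The function $\Delta_h\le 1$ plays the role of a distribution function, as in noncommutative integration or in capacitary strong type inequalities. For the Szeg\H o kernel, $\cH^p$ is the classical space $H^p$. Multiplying the cutoffs $\psi$ gives
\begin{equation}\label{eq:subadd}
\Delta_{f+g}(\lambda+\mu),\ \Delta_{fg}(\lambda\mu)\ \le\ \Delta_f(\lambda)+\Delta_g(\mu).
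\end{equation}
Thus $\|\cdot\|_p$ satisfies a quasi-triangle inequality. Splitting $\lambda=\lambda^{r/p}\lambda^{r/q}$ and normalizing $f,g$, we also get
\begin{equation}\label{eq:holder}
\|fg\|_r\le2^{1/r}\|f\|_p\|g\|_q,\qquad 1/r=1/p+1/q
\end{equation}
(this is immediate if $p$ or $q$ is infinite).

\begin{thm}\label{thm:majorant}
Let $1/2<\gamma<1$.
\begin{itemize}
\item[(a)] If $0<\sum\|f_n\|^2<\infty$, then there are $U\in\cP_+$ and a contractive column multiplier $(\varphi_n)$ such that $F=U^\gamma$ lies in $\cH\cap\cP_+$,
\[
f_n=\varphi_nF\ \text{ for all }n,\qquad \|F\|^2\le C_\gamma\sum\|f_n\|^2 .
\]
\item[(b)] Let $0<p<\infty$. Then $h\in\cH^p$ if and only if $h=\varphi F^{2/p}$ with $\varphi\in\cM$ and $F\in\cH\cap\cP_+$, and $\|h\|_p\approx\inf\|\varphi\|_\cM\|F\|^{2/p}$. The same holds if $F$ is required to have the form $U^\gamma$ with $U\in\cP_+$.
\end{itemize}
Statement (a) is false for $\gamma=1/2$, already in the Hardy space.
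\end{thm}

\subsection{Weak products}
The weak product $\cH\odot\cH$ consists of the sums $\sum f_ig_i$ with $\sum\|f_i\|\|g_i\|<\infty$, normed by the infimum of these quantities. The main theorem of \cite{JM} says that every such sum is a single product, provided that bounded column multipliers are also bounded as rows. Hartz \cite[Theorems 1.2 and 1.3]{Hartz} removed this hypothesis. He proved that contractive columns are always contractive rows, and hence that each $h\in\cH\odot\cH$ equals $fg$ with $\|f\|\|g\|=\|h\|_{\cH\odot\cH}$. In \cite{AHMR-free} this was refined to $h=\varphi f^2$, with $\varphi$ subinner and $f$ free outer.

These results are the analogues of $H^1=H^2\cdot H^2$. Spaces for the other exponents were proposed by Aleman, Hartz, McCarthy and Richter \cite{AHMR-Hp}. The anti-dual of $\cH\odot\cH$ is the space $\Han$ of those $b\in\cH$ for which
\[
|\la\varphi f,b\ra|\le C\|\varphi\|\|f\|\qquad(\varphi\in\cM,\ f\in\cH),
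\]
normed by the best $C$ (see \cite{AHMR-WP} and \cite[Section 3]{AHMR-Hp}). Their scale consists of the complex interpolation spaces $[\cH\odot\cH,\Han]_\theta$, for which they prove duality and sharp pointwise estimates. It agrees with ours.

\begin{thm}\label{thm:identify}
With equivalent norms, $\cH^1=\cH\odot\cH$, $\cH^2=\cH$, and
\[
\cH^p=[\cH\odot\cH,\Han]_{1-1/p}=[\cH\odot\cH,\cM]_{1-1/p}\qquad(1<p<\infty).
\]
\end{thm}

For the Hardy space the last description is a theorem of Jones \cite{Jones}. Our main result is the following.

\begin{thm}\label{thm:riesz}
Let $0<p,q\le\infty$, $1/r=1/p+1/q$ and $\sigma=\min(1,r)$. The following are equivalent:
\begin{itemize}
\item[(i)] $h=\sum f_ig_i$ with $\sum(\|f_i\|_p\|g_i\|_q)^\sigma<\infty$;
\item[(ii)] $h\in\cH^r$;
\item[(iii)] $h=fg$ with $f\in\cH^p$ and $g\in\cH^q$.
\end{itemize}
The quantities $\inf\big(\sum(\|f_i\|_p\|g_i\|_q)^\sigma\big)^{1/\sigma}$, $\|h\|_r$ and $\inf\|f\|_p\|g\|_q$ are comparable, with constants depending only on $p$ and $q$.
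\end{thm}

The deduction from the two preceding theorems is short, so we include it now.

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
The case $r=\infty$ and the implication (iii)$\Rightarrow$(i) are trivial. If $h\in\cH^r$, write
\[
h=\varphi F^{2/r}=(\varphi F^{2/p})\,F^{2/q}
\]
by Theorem~\ref{thm:majorant}(b). The same theorem bounds both factors, so (ii)$\Rightarrow$(iii).

For (i)$\Rightarrow$(ii) it suffices, by \eqref{eq:holder}, to prove $\|\sum h_i\|_r^\sigma\lesssim\sum\|h_i\|_r^\sigma$. If $r\ge1$, this follows from Theorem~\ref{thm:identify}. Let $r<1$ and $s=2/r$. Write $h_i=\varphi_iF_i^s$ with $\|\varphi_i\|_\cM\le1$, $F_i\in\cP_+$ and $\|F_i\|^2\lesssim\|h_i\|_r^r$. By Theorem~\ref{thm:majorant}(a), $F_i=\psi_iF$, where $(\psi_i)$ is a contractive column, $F\in\cP_+$ and $\|F\|^2\lesssim\sum\|h_i\|_r^r$.

By \eqref{eq:vn} below, $\|F_i^zF^{-z}\|_\cM\le e^{\pi|\operatorname{Im}z|}$ whenever $\Re z$ is a nonnegative integer. The three lines theorem, applied to $e^{z^2}F_i^zF^{-z}$ on finite subsets of $\Omega$, gives $\|F_i^{s-2}F^{2-s}\|_\cM\lesssim1$. Now
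\[
\sum h_i=F^s\sum_i\psi_i\,(\varphi_iF_i^{s-2}F^{2-s})\,\psi_i .
\]
By Hartz's theorem the last sum has multiplier norm $\lesssim1$, and Theorem~\ref{thm:majorant}(b) finishes the proof.
\end{proof}

\subsection{The Drury--Arveson space}
For $H^2_d$ the hypothesis of the factorization theorem can be weakened as well. Let $R=\sum z_j\partial_j$, and let $v$ be normalized volume measure on $\mathbb B^d$. A measure $\mu$ is \emph{Carleson} if $H^2_d$ embeds boundedly in $L^2(\mu)$.

\begin{thm}\label{thm:DA}
Let $d<\infty$ and $\cH=H^2_d$.
\begin{itemize}
\item[(a)] If $h$ is holomorphic and $Rh=\sum f_iRg_i$ with $\sum\|f_i\|\|g_i\|<\infty$, then $h=fg$ with $\|f\|\|g\|\le|h(0)|+C_d\sum\|f_i\|\|g_i\|$.
\item[(b)] Let $m>(d-1)/2$ be an integer. A function $b\in H^2_d$ lies in $\Han$ if and only if $|R^mb|^2(1-|z|^2)^{2m-d}dv$ is a Carleson measure.
\end{itemize}
\end{thm}

By the product rule, every $h\in\cH\odot\cH$ satisfies the hypothesis of (a). For $d=1$ the theorem is classical (Calder\'on, Nehari, Fefferman). Its analogue for the Dirichlet space is due to Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW}. Richter and Sunkes \cite{RS} proved that the Carleson condition in (b) is sufficient. To our knowledge its necessity was open for $d\ge2$.

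Our constants are not equal to $1$. For $p=q=2$, Hartz's isometric statement is therefore sharper than Theorem~\ref{thm:riesz}, and we use both it and \cite[Theorem 1.1]{JM}. We do not know whether the whole scale can be renormed so that Theorem~\ref{thm:riesz} becomes isometric, or whether Theorem~\ref{thm:DA}(a) holds for $d=\infty$.

\section{Proof of Theorem~\ref{thm:majorant}}

\subsection{Functional calculus}
To avoid unbounded operators we work on finite sets $Y\subset\Omega$ containing $x_0$. Let $\cH_Y=\operatorname{span}\{k_y:y\in Y\}\subset\cM$. For any function $h$, define an operator $h_Y$ on $\cH_Y$ by $h_Y^*k_y=\overline{h(y)}k_y$. Then $h\mapsto h_Y$ is a unital homomorphism, and
\[
\|h\|_\cM=\sup_Y\|h_Y\|,\qquad \|h\|=\sup_Y\|h_Y1\|.
\]
If $h\in\cH$, then $h_Y\xi$ is the projection of $h\xi$ onto $\cH_Y$. Moreover, $U\in\cP$ if and only if $\Re U_Y\ge0$ for all $Y$.

If $U\in\cP$ and $U(x_0)\ge0$, positivity on $\{x_0,x\}$ gives
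\[
|U(x)+U(x_0)|^2\le4k(x,x)U(x_0)\Re U(x).
\]
Hence
\begin{equation}\label{eq:harnack}
|U(x)|\le4k(x,x)U(x_0),\qquad\text{and}\qquad U\in\cP_+\ \text{ if }U(x_0)>0 .
\end{equation}

Let $U\in\cP_+$. By von Neumann's inequality, $\|\omega(U)\|_\cM\le\sup|\omega|$ for bounded holomorphic $\omega$ on the right half-plane. Consequently $U^s\in\cP_+$ for $0<s\le1$, and
\begin{equation}\label{eq:vn}
\|U^{i\tau}\|_\cM\le e^{\pi|\tau|/2}\qquad(\tau\in\mathbb R).
\end{equation}
For $U\in\cP$ and $t>0$, the functions $t/(t+U)$, $(t-U)/(t+U)$ and $e^{-U}$ are contractive multipliers. Applying the second of these to the vector $1$ gives
\begin{equation}\label{eq:weak}
\Big\|\frac U{t+U}\Big\|^2\le\frac{U(x_0)}t\qquad\text{if }U(x_0)\ge0 .
\end{equation}

Put $\omega_s(w)=w^s/(1+w)$ for $0<s<1$. The map $w\mapsto(\omega_s(w/t))_{t>0}$ is bounded and holomorphic from the right half-plane into $L^2(dt/t)$. The vector valued von Neumann inequality therefore yields, for $U\in\cP_+$, the standard quadratic estimate for accretive operators (cf.\ \cite{McI}):
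\begin{equation}\label{eq:square}
\int_0^\infty\big(\|\omega_s(U_Y/t)\xi\|^2+\|\omega_s(U_Y/t)^*\xi\|^2\big)\frac{dt}t\le C_s\|\xi\|^2 .
\end{equation}

\begin{lemma}\label{lem:calculus}
Let $U\in\cP_+$.
\begin{itemize}
\item[(a)] If $0<\gamma<1$, then $\|U^\gamma\|^2\lesssim\int_0^\infty t^{2\gamma}\|U/(t+U)\|^2\,dt/t$.
\item[(b)] If $0<\alpha<N$ and $\|h(1+U/t)^{-N}\|_\cM\le t^\alpha$ for all $t>0$, then $\|hU^{-\alpha}\|_\cM\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega=\omega_{1/2}$. By scaling, there are positive constants $c,c'$ such that, pointwise,
\begin{align*}
U^\gamma&=c\int_0^\infty\omega(U/t)\,\frac{t^\gamma U}{t+U}\,\frac{dt}t,\\
hU^{-\alpha}&=c'\int_0^\infty\omega(U/t)\,\big[t^{-\alpha}h(1+U/t)^{-N}\big]\,\omega(U/t)\,\frac{dt}t .
\end{align*}
The adjoint half of \eqref{eq:square} gives $\|\int\omega(U_Y/t)\xi_t\,dt/t\|^2\lesssim\int\|\xi_t\|^2dt/t$. This proves (a) and, together with the other half, (b).
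\end{proof}

\subsection{Sarason functions}
We say that $U$ \emph{dominates} $g$ if $g_Y^*g_Y\le2\Re U_Y$ for all $Y$. In that case $U\in\cP$ and $\|(t+U_Y)\xi\|^2\ge t\|g_Y\xi\|^2$, so
\begin{equation}\label{eq:dom}
\|g/(t+U)\|_\cM\le t^{-1/2}\qquad(t>0).
\end{equation}

For $g\in\cH$ let $S_g(x)=\la g,k_xg\ra$. Up to normalization this is the Sarason function of \cite{AHMR-factor}, and the next computation is a variant of one made there.

\begin{lemma}\label{lem:sarason}
$S_g$ dominates $g$, and $\Delta_g(\lambda)\le\|g\|^2/\lambda^2$.
\end{lemma}

\begin{proof}
Let $\xi_x=k_xg$. Then $\xi_x-g$ is the image of $\xi_x\otimes\overline{u(x)}$ under the row contraction $(M_{u_1},M_{u_2},\dots)$. Hence
\[
L(x,y)=\la u(x),u(y)\ra\la\xi_y,\xi_x\ra-\la\xi_y-g,\xi_x-g\ra
\]
is a positive kernel. Expanding, we find
\[
(S_g(x)+\overline{S_g(y)})k(x,y)=\la gk_y,gk_x\ra+(\|g\|^2+L(x,y))k(x,y).
\]
So $2\Re\la(S_g)_Y\xi,\xi\ra\ge\|g\xi\|^2\ge\|g_Y\xi\|^2$ for $\xi\in\cH_Y$. For the second claim take $\psi=\lambda^2/(\lambda^2+S_g)$, and use \eqref{eq:dom} and $S_g(x_0)=\|g\|^2$.
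\end{proof}

Moreau's decomposition along a cone now splits each function into two positive parts.

\begin{lemma}\label{lem:moreau}
Every $f\in\cH$ can be written as $f_+-f_-$, where $f_\pm\in\cH\cap\cP$, $\Re\la f_+,f_-\ra=0$ and $f_+(x_0)\ge0$.
\end{lemma}

\begin{proof}
For $\xi\in\cH_Y$ we have $S_\xi=M_\xi^*\xi\in\cH$, and $\la g,S_\xi\ra=\la g_Y\xi,\xi\ra$ for $g\in\cH$. Let $\mathcal C$ be the closed convex cone generated by all these $S_\xi$. Its elements are nonnegative at $x_0$, and they lie in $\cP$ by Lemma~\ref{lem:sarason}.

Let $f_+$ be the point of $\mathcal C$ nearest to $f$, and put $f_-=f_+-f$. Then $\Re\la f_-,f_+\ra=0$, and $\Re\la f_-,g\ra\ge0$ for all $g\in\mathcal C$. Taking $g=S_\xi$ shows that $f_-\in\cP$.
\end{proof}

\begin{lemma}\label{lem:easy}
If $F\in\cH\cap\cP_+$ and $0<p<\infty$, then $\|F^{2/p}\|_p\lesssim\|F\|^{2/p}$. Also $\|f\|_2\lesssim\|f\|$ for every $f\in\cH$.
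\end{lemma}

\begin{proof}
Let $s=2/p$. Since $F^s=(F^{s/n})^n$, by \eqref{eq:holder} we may assume $s<1$. Write
\[
F^s=t^s\omega_s(F/t)+t^{s-1}\omega_s(F/t)F .
\]
The first term has multiplier norm at most $t^s$. By \eqref{eq:subadd} and Lemma~\ref{lem:sarason},
\[
\Delta_{F^s}(2t^s)\le t^{-2}\|\omega_s(F/t)F\|^2 .
\]
Integrate against $t\,dt$, and use \eqref{eq:square} with $\xi=F_Y1$ and $Y$ increasing. This proves the first claim. For the second, apply the first to $f_\pm+\epsilon$ and note that $\|f_+\|^2+\|f_-\|^2=\|f\|^2$.
\end{proof}

\subsection{Construction of the majorant}

\begin{lemma}\label{lem:sum}
Let $1/2<\gamma<1$, $\tau>1$ and $t_j=\tau^j$ for $j\in\mathbb Z$. Suppose that $a_j\in\cH\cap\cP$, $a_j(x_0)\ge0$, $\|a_j\|^2+a_j(x_0)\le e_j$, and $0<\sum t_ja_j(x_0)<\infty$. Then $U=\sum t_ja_j\in\cP_+$ and $\|U^\gamma\|^2\lesssim\sum t_j^{2\gamma}e_j$.
\end{lemma}

\begin{proof}
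By \eqref{eq:harnack} the series converges pointwise and $U\in\cP_+$. For $t_n\le t<t_{n+1}$ put $U'=\sum_{j\le n}t_ja_j$ and $U''=U-U'\in\cP$. Then
\[
\frac U{t+U}=\frac{U''}{t+U''}+\frac t{t+U}\cdot\frac t{t+U''}\cdot\frac{U'}t .
\]
With $E_j=t_j^{2\gamma}e_j$, \eqref{eq:weak} gives
\[
t^{2\gamma}\Big\|\frac U{t+U}\Big\|^2\lesssim\sum_{j>n}\Big(\frac{t_n}{t_j}\Big)^{2\gamma-1}E_j+\Big(\sum_{j\le n}\Big(\frac{t_j}{t_n}\Big)^{1-\gamma}E_j^{1/2}\Big)^2 .
\]
Both exponents are positive, so the sum over $n$ is $\lesssim\sum E_j$. Now apply Lemma~\ref{lem:calculus}(a).
\end{proof}

\begin{prop}\label{prop:major}
Let $1/2<\gamma<1$, $0<p,q<\infty$, $\|h\|_p\le1$ and $\|h'\|_q\le1$. There is $U\in\cP_+$ such that $F=U^\gamma$ satisfies
\[
\|F\|\lesssim1,\qquad\|hF^{-2/p}\|_\cM\lesssim1,\qquad\|h'F^{-2/q}\|_\cM\lesssim1 .
\]
If $h,h'\in\cM$, we can arrange that $U\in\cM$ and $U-\epsilon\in\cP$ for some $\epsilon>0$.
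\end{prop}

\begin{proof}
Put $s=2/p$. We have $\sum_{j\in\mathbb Z}4^j\Delta_h(2^{js})\lesssim1$, and similarly for $h'$. Multiplying nearly optimal cutoffs for $h$ and $h'$, we obtain contractive multipliers $\psi_j$ with $\psi_j(x_0)=1-c_j\ge0$ and
\[
\|\psi_jh\|_\cM\le2^{js},\qquad\|\psi_jh'\|_\cM\le2^{2j/q},\qquad\sum4^jc_j\lesssim1 .
\]
We may take $\psi_j=0$ for $j<0$. If $h,h'\in\cM$, we may take $\psi_j=1$ for large $j$.

Let $\chi_j=1-\psi_j$. Since $\psi_j$ is contractive, $\chi_j$ dominates itself. In particular $\chi_j\in\cP$ and $\|\chi_j\|^2\le2c_j$. Put $t_j=2^{j/\gamma}\le 4^{\max(j,0)}$ and
\[
U=\sum_j t_j\chi_j .
\]
Lemma~\ref{lem:sum} gives $U\in\cP_+$ and $\|U^\gamma\|\lesssim1$. The last assertion of the proposition is clear from the construction.

Fix $t>0$, choose $n$ with $t_{n-1}<t\le t_n$, and let $\eta=t/(t+U)$. Since $U/t_j$ dominates $\chi_j$, \eqref{eq:dom} gives
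\[
\|\eta\chi_j\|_\cM\le(t/t_j)^{1/2}.
\]
Fix an integer $N>2\gamma s$. By \eqref{eq:harnack}, $\chi_j\to0$ pointwise as $j\to\infty$. Telescoping the powers $\chi_j^{N+1}$ therefore gives
\[
1=\psi_n\sum_{i=0}^N\chi_n^i+\sum_{j\ge n}(\psi_{j+1}-\psi_j)\sum_{i=0}^N\chi_j^i\chi_{j+1}^{N-i}.
\]
Multiplying by $h\eta^N$, we obtain
\[
\|h\eta^N\|_\cM\lesssim2^{ns}+\sum_{j\ge n}2^{js}(t_n/t_j)^{N/2}\lesssim2^{ns}\approx t^{\gamma s}.
\]
By Lemma~\ref{lem:calculus}(b), $\|hU^{-\gamma s}\|_\cM\lesssim1$. The same argument applies to $h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
Part (b) is the combination of Lemma~\ref{lem:easy} and Proposition~\ref{prop:major}.

For (a), use \cite[Theorem 1.1]{JM} to write $f_n=\varphi_n'G$, with $(\varphi_n')$ a contractive column and $\|G\|^2\le\sum\|f_n\|^2$. By Lemma~\ref{lem:easy}, $\|G\|_2\lesssim\|G\|$. By (b), after multiplying $U$ by a positive constant, $G=\varphi U^\gamma$ with $\|\varphi\|_\cM\le1$ and $\|U^\gamma\|\lesssim\|G\|$. Put $\varphi_n=\varphi_n'\varphi$.

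Finally, let $\cH=H^2$ and suppose that $f=\varphi U^{1/2}$ with $\varphi\in H^\infty$, $U\in H^1$ and $\Re U>0$. By the Schwarz--Pick lemma,
\[
|U(t)|\ge\frac{1-r}{2(1-t)}|U(r)|\qquad(0\le t\le r<1).
\]
The Fej\'er--Riesz inequality gives $\int_0^1|U(t)|\,dt<\infty$. Hence $|f(r)|^2(1-r)\log\frac1{1-r}$ is bounded. By the uniform boundedness principle, this fails for some $f\in H^2$.
\end{proof}

Part (b) also shows that $|h(x)|\lesssim k(x,x)^{1/p}\|h\|_p$, so convergence in $\cH^p$ implies pointwise convergence.

\section{Proof of Theorem~\ref{thm:identify}}

The equality $\cH^2=\cH$ follows from Lemma~\ref{lem:easy} and Theorem~\ref{thm:majorant}(b). The latter also gives $\cH^1\subset\cH\odot\cH$. The reverse inclusion follows from Hartz's factorization and \eqref{eq:holder}.

\subsection{Complex interpolation}
Let $A_0=\cH\odot\cH$. Let either $A_1=\cH$ and $s(z)=2-z$, or $A_1=\cM$ and $s(z)=2-2z$. We claim that
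\begin{equation}\label{eq:interp}
[A_0,A_1]_\theta=\cH^p,\qquad 2/p=s(\theta),\quad0<\theta<1 .
\end{equation}

Let $h\in\cM$ with $\|h\|_p=1$, and write $h=\varphi F^{s(\theta)}$ as in the last part of Proposition~\ref{prop:major}. The spectrum of $U$ in $\cM$ lies in the open right half-plane, so $\Phi(z)=e^{z^2-\theta^2}\varphi F^{s(z)}$ is an entire $\cM$-valued function. By \eqref{eq:vn} it decays at infinity in the strip $0\le\Re z\le1$, and $\|\Phi(j+it)\|_{A_j}\lesssim1$ for $j=0,1$. Thus $\|h\|_{[A_0,A_1]_\theta}\lesssim\|h\|_p$ on $\cM$.

This inequality extends to $\cH^p$, because $\cM$ is dense there. Indeed, given $h\in\cH^p$, choose contractive $\psi_n$ with $\psi_nh\in\cM$ and $\psi_n(x_0)\to1$. Then $\|1-\psi_n\|\to0$, and for every $\mu>0$
\[
\Delta_{(1-\psi_n)h}(\lambda)\le\min\big\{\Delta_h(\lambda/2),\ \Delta_h(\mu)+\mu^2\lambda^{-2}\|1-\psi_n\|^2\big\}.
\]
Dominated convergence gives $\|h-\psi_nh\|_p\to0$.

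Conversely, let $\Phi$ be an admissible function of norm $1$ for the couple $(A_0,A_1)$. Let $\mu_0,\mu_1$ be the two parts of harmonic measure at $\theta$. Since $L^1(\mu_0;A_0)$ is the projective tensor product of $L^1(\mu_0)$ and $A_0$, we can write
\[
\Phi(it)=\sum a_n(t)f_ng_n,\qquad\|a_n\|_{L^1(\mu_0)}\le1,\quad\sum(\|f_n\|^2+\|g_n\|^2)\lesssim1 .
\]
If $A_1=\cH$, write likewise $\Phi(1+it)=\sum a_n'(t)\sigma_nh_n$, with $\|a_n'\|_{L^1(\mu_1)}\le1$, scalars $\sigma_n$, and $\sum(|\sigma_n|^2+\|h_n\|^2)\lesssim1$. By Theorem~\ref{thm:majorant}(a) there is $F\in\cP_+$ with $\|F\|\lesssim1$ such that the columns $(f_n/F)$, $(g_n/F)$ and $(h_n/F)$ are contractive.

At each point of $\Omega$, apply the Poisson formula to the bounded holomorphic function $e^{z^2-\theta^2}\Phi(z)F^{-s(z)}$. The line $\Re z=0$ contributes
\[
\sum_n\frac{f_n}F\,\alpha_n\,\frac{g_n}F,\qquad\alpha_n=\int a_n(t)e^{-t^2-\theta^2}F^{2-s(it)}\,d\mu_0(t).
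\]
Here $\|\alpha_n\|_\cM\lesssim1$ by \eqref{eq:vn}, so by Hartz's theorem the sum has multiplier norm $\lesssim1$. If $A_1=\cH$, the other line contributes $\sum\sigma_n\alpha_n'h_n/F$ with $\|\alpha_n'\|_\cM\lesssim1$. If $A_1=\cM$, its contribution is bounded directly by \eqref{eq:vn}. Hence $\|\Phi(\theta)F^{-2/p}\|_\cM\lesssim1$, and \eqref{eq:interp} follows from Theorem~\ref{thm:majorant}(b).

\subsection{Duality}
Write $X_p=[\cH\odot\cH,\Han]_{1-1/p}$, and let $1<p<2$ and $1/p+1/q=1$. It is shown in \cite[Section 2]{AHMR-Hp} that $X_2=\cH$, that $X_p=[\cH\odot\cH,\cH]_{2-2/p}$, and that $X_q\subset\cH$ is isometrically the anti-dual of $X_p$ under the inner product of $\cH$.

By \eqref{eq:interp}, $X_p=\cH^p$. Since $\cH^q\subset\cH^2=\cH$, it remains to prove, for $b\in\cH$, that
\[
\|b\|_q\approx\|b\|_*:=\sup\{|\la f,b\ra|:f\in\cH,\ \|f\|_p\le1\}.
\]

We use a theorem of Kato \cite[Theorem 1.1]{Kato}: if $T$ is maximal accretive and $0\le\alpha<1/2$, then $\|T^{*\alpha}\xi\|\le C_\alpha\|T^\alpha\xi\|$, with $C_\alpha$ depending only on $\alpha$.

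Let $f\in\cH$ with $\|f\|_p\le1$, and let $\|b\|_q\le1$. Since $0<2/p-1<1$, we can choose $\gamma\in(1/2,1)$ so that $\alpha=\gamma(2/p-1)<1/2$. Proposition~\ref{prop:major} gives $f=U^\alpha f'$ and $b=U^{-\alpha}b'$ with $\|f'\|,\|b'\|\lesssim1$. Therefore
\[
|\la f_Y1,b_Y1\ra|=|\la f'_Y1,\,U_Y^{*\alpha}U_Y^{-\alpha}b'_Y1\ra|\lesssim1 .
\]
Letting $Y$ increase, we get $\|b\|_*\lesssim\|b\|_q$.

For the converse, use Lemma~\ref{lem:moreau} to define, for $j\in\mathbb Z$ and $0\le l\le3$,
\[
a_{jl}=(2^{-j}i^lb-1)_+,\qquad G_j=\sum_la_{jl},\qquad e_j=\sum_l\big(\|a_{jl}\|^2+a_{jl}(x_0)\big).
\]
The orthogonality in that lemma gives
\begin{equation}\label{eq:orth}
\sum_l\Re\la i^lb,a_{jl}\ra=2^je_j .
\end{equation}
Moreover $1+G_j-2^{-j}i^lb\in\cP$ for each $l$. By convexity, $\exp(-1-G_j-\zeta2^{-j}b)$ is a contractive multiplier for $|\zeta|\le1/2$. Cauchy's estimate at $\zeta=0$ gives $\|be^{-G_j}\|_\cM\le6\cdot2^j$. Hence $\Delta_b(6\cdot2^j)\le G_j(x_0)\le e_j$, and
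\[
\|b\|_q^q\lesssim\sum_j2^{jq}e_j .
\]
Put $E=\sum_{|j|\le J}2^{jq}e_j$ and $f_l=\sum_{|j|\le J}2^{j(q-1)}a_{jl}$. By \eqref{eq:harnack}, either $f_l=0$ or $f_l\in\cP_+$. In the second case Lemma~\ref{lem:easy}, and Lemma~\ref{lem:sum} with $\gamma=p/2$, give $\|f_l\|_p^p\lesssim\|f_l^{p/2}\|^2\lesssim E$. By \eqref{eq:orth},
\[
E=\sum_l\Re\la i^lb,f_l\ra\lesssim\|b\|_*E^{1/p}.
\]
So $E\lesssim\|b\|_*^q$, and we let $J\to\infty$.\qed

\section{Proof of Theorem~\ref{thm:DA}}

From now on $\cH=H^2_d$, and constants may depend on $d$ and $m$. Put
\begin{gather*}
\delta(z)=1-|z|^2,\qquad\rho(z,w)=|1-\la z,w\ra|,\qquad K=\Re k>0,\\
B(z,r)=\{w\in\mathbb B^d:\rho(z,w)<r\}.
\end{gather*}
Recall that $\rho^{1/2}$ satisfies the triangle inequality \cite[5.1.2]{Rudin}.

\subsection{A testing lemma}
Testing conditions for Carleson measures on $H^2_d$ are known \cite{ARS,Tch,VW}. We need a version with tails, which we prove by the good-$\lambda$ method for non-doubling measures (cf.\ \cite{Tolsa}). For a finite measure $\mu$ put
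\[
P(z,r)=\sum_{j\ge0}16^{-j}\mu(B(z,2^jr)).
\]

\begin{lemma}\label{lem:testing}
Suppose that $\int\delta^{-2}d\mu<\infty$, and that every $B=B(z,r)$ satisfies
\begin{equation}\label{eq:testing}
\mu(B)\le r,\qquad\int_B\int_BK\,d\mu\,d\mu\le P(z,r).
\end{equation}
Then $\int|f|^2d\mu\lesssim\|f\|^2$ for all $f\in H^2_d$.
\end{lemma}

\begin{proof}
Let $T$ be the operator on $L^2(\mu)$ with kernel $K$. We first show that there is a constant $t_0$ such that, for $0\le\phi\le1$ and $t\ge t_0$,
\begin{equation}\label{eq:good}
\mu\{T\phi>2t\}\le\frac Ct\,\mu\{T\phi>t\}.
\end{equation}

Fix $z$ with $T\phi(z)>2t$, and put $I(r)=\int_{B(z,r)^c}K(z,w)\phi(w)\,d\mu(w)$. Then $I(r)=T\phi(z)$ for small $r$, $I(2)=0$, and
\[
0\le I(r)-I(2r)\le16P(z,r)/r\le32 .
\]
Call $r$ \emph{good} if $P(z,r)\le2\mu(B(z,r))$. The radius $2$ is good. If $r$ is not good, the identity $P(z,r)=\mu(B(z,r))+P(z,2r)/16$ gives
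\[
\frac{P(z,r)}r\le\frac14\cdot\frac{P(z,2r)}{2r}.
\]
Start at the least power of two for which $I\le3t/2$, and double until a good radius $r=r(z)\le2$ is reached. The decrements of $I$ along the way are bounded by a geometric series, so $I(r)=3t/2+O(1)$. Since $I(r)<T\phi(z)$, the set $B(z,r)$ has positive measure. In particular $\rho(z,z)<2r$.

Let $z'\in B(z,4r)$ and $w\notin B(z,16r)$. Then $\rho(z',w)\ge\rho(z,w)/4$. Using $|a-a'|^2\le2\rho(a,a')$, we also have
\[
|\la z-z',w\ra|\le|z-z'||w-z|+\rho(z,z)+\rho(z,z')\lesssim r^{1/2}\rho(z,w)^{1/2}.
\]
Thus $|K(z,w)-K(z',w)|\lesssim r^{1/2}\rho(z,w)^{-3/2}$, and the first condition in \eqref{eq:testing} gives
\[
\int_{B(z,16r)^c}K(z',w)\phi(w)\,d\mu(w)=3t/2+O(1).
\]
If $t_0$ is large, it follows that $T\phi>t$ on $B(z,4r)$. It also follows that $T1_{B(z,16r)}\ge t/4$ on $B(z,4r)\cap\{T\phi>2t\}$. By \eqref{eq:testing}, the measure of the latter set is at most
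\[
4P(z,16r)/t\lesssim P(z,r)/t\lesssim\mu(B(z,r))/t .
\]
Choose a maximal disjoint family of the sets $B(z,r(z))$, in order of decreasing radius. The corresponding sets $B(z,4r(z))$ cover $\{T\phi>2t\}$, and summing gives \eqref{eq:good}.

Since $0<K(z,w)\le2/\delta(w)$, the operator $T$ is Hilbert--Schmidt, and $A=\|T\|$ is an eigenvalue with a bounded eigenfunction $g\ge0$. Let $L=162$, and suppose that $A\ge Lt_0$. For $\lambda>0$ apply \eqref{eq:good} with $\phi=g1_{\{g\le L\lambda\}}/(L\lambda)$ and $t=A/L$. Where $T\phi>t$ we have $g>\lambda$. Where $g>3\lambda$, either $T\phi>2t$ or $T(g1_{\{g>L\lambda\}})>A\lambda$. Hence
\[
\mu\{g>3\lambda\}\le\frac{CL}A\,\mu\{g>\lambda\}+\lambda^{-2}\int_{g>L\lambda}g^2\,d\mu .
\]
Integrating against $\lambda^2d\lambda$ and cancelling $\int g^3d\mu$ gives $\frac1{81}\le\frac{CL}{3A}+\frac1L$. So $A\lesssim1$.

Finally, $\overline k$ is a positive kernel, so the operator with kernel $k$ has norm at most $2A$. This operator is $JJ^*$, where $J:H^2_d\to L^2(\mu)$ is the embedding.
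\end{proof}

\subsection{Derivatives}
Let $\cK_s$ be the space with kernel $k^s$, so that $\cK_1=H^2_d$. The operator $R$ maps $\cK_s$ into $\cK_{s+2}$, and is an isomorphism between their subspaces of functions vanishing at $0$. For $s>d$, $\cK_s$ is the Bergman space with weight $c_s\delta^{s-d-1}$. Put
\[
[b]_m=\|R^mb\|_{\Mult(\cK_1,\cK_{2m+1})}.
\]
For $m>(d-1)/2$, $[b]_m^2$ is comparable to the Carleson constant in Theorem~\ref{thm:DA}(b). The following fact is known (cf.\ \cite{OF}).

\begin{lemma}\label{lem:orders}
For integers $m\ge1$ we have $[b]_m\approx[b]_1\lesssim\|b\|_\cM$.
\end{lemma}

\begin{proof}
By the Schur product theorem, $\Mult(\cK_1,\cK_s)\subset\Mult(\cK_{1+l},\cK_{s+l})$ for $l\ge0$. The identity $R(f\psi)=fR\psi+\psi Rf$ then shows that $R$ maps $\Mult(\cK_1,\cK_s)$ boundedly into $\Mult(\cK_1,\cK_{s+2})$ for $s\ge1$.

Conversely, let $s>1$, $\psi(0)=0$, and let $R\psi$ have norm $1$ in the latter space. Then $|R\psi|\le\delta^{-(s+1)/2}$, so $|\psi|\lesssim\delta^{-(s-1)/2}$. Thus $\psi$ multiplies $\cK_{1+l}$ into $\cK_{s+l}$ for $l=2d$. The same identity lowers $l$ by $2$ at a time, down to $0$.
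\end{proof}

Fix $m=2d+2$, and put
\[
D=\prod_{i=1}^m(1+R/i),\qquad D'=\prod_{i=m+1}^{m+d}(1+R/i),\qquad d\mu_b=|Db|^2\delta^{2m-d}dv .
\]
Comparing homogeneous expansions, we have $Df(w)=\la f,k_w^{m+1}\ra$ and
\begin{equation}\label{eq:pairing}
\begin{gathered}
\la f,g\ra=c\int Df\,\overline{D'g}\,\delta^m\,dv,\\
\mu_f(\mathbb B^d)\approx\|f\|^2\approx\int|D'f|^2\delta^d\,dv .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:nehari}
If $b$ is a polynomial with $\|b\|_{\Han}\le1$, then $\int|f|^2d\mu_b\lesssim\|f\|^2$ for all $f\in H^2_d$.
\end{prop}

\begin{proof}
We verify \eqref{eq:testing} for a fixed multiple of $\mu_b$. Given $B=B(z,r)$, put
\[
\kappa(w)=\frac r{r+1-\la w,z\ra},\qquad N=d+2,\qquad\beta=M_{\kappa^N}^*b .
\]
Then $\beta$ is a polynomial, $\|\kappa\|_\cM\le1$ and $\|\kappa\|^2\le r$. The Hankel condition says that $\|M_\varphi^*b\|\le\|\varphi\|$ for $\varphi\in\cM$. Since $S_\beta=M_\beta^*\beta=M^*_{\beta\kappa^N}b$, it gives
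\begin{equation}\label{eq:han}
\|\beta\|^2\le r,\qquad\|S_\beta\|\le\|\beta\| .
\end{equation}

\emph{Step 1: $\|\beta\|^2\lesssim P(z,r)$.}
At each point, $\kappa^{-j}D'(\kappa^jf)$ is a polynomial in $j$ of degree at most $d$. By Lagrange interpolation,
\[
|D'(\kappa^Nf)|\lesssim|\kappa|^2\sum_{j=0}^d|D'(\kappa^jf)| .
\]
Inserting this in \eqref{eq:pairing} gives $|\la b,\kappa^Nf\ra|^2\lesssim\|f\|^2\int|\kappa|^4d\mu_b$. The last integral is $\lesssim P(z,r)$.

\emph{Step 2: if $W$ is holomorphic and $\Re W>0$, then}
\begin{equation}\label{eq:local}
\int_B|W|\,d\mu_b\lesssim\int|W|\,d\mu_\beta .
\end{equation}
For $w\in B$ we have $Db(w)=\la\beta,\kappa^{-N}k_w^{m+1}\ra$. Write $\rho=\rho(\zeta,w)$. Since $\delta(w)\le2\min(r,\rho)$, for each $j\ge0$
\[
|R^j\kappa^{-1}(\zeta)|\lesssim\rho^{1-j}/\delta(w),\qquad|R^jk_w^{m+1}(\zeta)|\lesssim\rho^{-m-1-j}.
\]
Hence $|D'(\kappa^{-N}k_w^{m+1})(\zeta)|\lesssim\delta(w)^{-N}\rho^{N-m-d-1}$. The Schwarz--Pick lemma gives $|W(w)|\le4|W(\zeta)|\rho^2/(\delta(w)\delta(\zeta))$. So, by \eqref{eq:pairing},
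\[
|W(w)|^{1/2}|Db(w)|\lesssim\delta(w)^{-N-1/2}\int\frac{\delta(\zeta)^{m-1/2}}{\rho^{m+d-N}}\,|W(\zeta)|^{1/2}|D\beta(\zeta)|\,dv(\zeta).
\]
By \cite[Theorem 2.10]{Zhu}, the operator with kernel $\delta(w)^a\delta(\zeta)^{a'}\rho^{-(d+1+a+a')}$ is bounded on $L^2(\delta^tdv)$ when $-2a<t+1<2(a'+1)$. In our case this condition reads $2d+5<2m-d+1<2m+1$, which holds. This proves \eqref{eq:local}. Taking $W=1$ gives $\mu_b(B)\lesssim\|\beta\|^2\le r$.

\emph{Step 3: if $W\in\cH\cap\cP_+$ dominates $\beta$, then $\int|W|\,d\mu_\beta\lesssim\|W\|^2$.}
By \eqref{eq:dom} and Lemma~\ref{lem:calculus}(b), $\beta=\varphi W^{1/2}$ with $\|\varphi\|_\cM\lesssim1$. Consider
\[
G(\zeta)=e^{\zeta^2}W^\zeta D(\varphi W^{1-\zeta}),\qquad0\le\Re\zeta\le1 .
\]
Its norm in $L^2(\delta^{2m-d}dv)$ is $\lesssim\|W\|$ on $\Re\zeta=0$, by \eqref{eq:vn} and \eqref{eq:pairing}. The same bound holds on $\Re\zeta=1$, by \eqref{eq:vn} and Lemma~\ref{lem:orders} applied to the multiplier $\varphi W^{1-\zeta}$. The three lines theorem, applied on compact subsets of the ball, gives this bound at $\zeta=1/2$. That is the claim.

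\emph{Step 4.}
We may assume $\mu_b(B)>0$. Let $V=\int_Bk_w\,d\mu_b(w)\in\cH\cap\cP_+$, and put
\[
E=\int_B\int_BK\,d\mu_b\,d\mu_b=\|V\|^2=\int_B\Re V\,d\mu_b .
\]
By Lemma~\ref{lem:sarason}, $W=\epsilon V+S_\beta$ dominates $\beta$. Steps 2 and 3 and \eqref{eq:han} give
\[
\epsilon E\le\int_B|W|\,d\mu_b\lesssim\|W\|^2\lesssim\epsilon^2E+\|\beta\|^2 .
\]
Choosing $\epsilon$ small and using Step 1, we get $E\lesssim P(z,r)$. Now apply Lemma~\ref{lem:testing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DA}]
Both $\|\cdot\|_{\Han}$ and $[\,\cdot\,]_m$ are invariant under rotations $z\mapsto e^{i\theta}z$, and lower semicontinuous under locally uniform convergence. Using Fej\'er means and $|b(0)|\le\|b\|_{\Han}$, we may restrict attention to polynomials $b$ with $b(0)=0$.

For any rotation invariant norm on these polynomials, the Schwarz lemma gives $\|b(t\,\cdot)\|\le t\|b\|$ for $0\le t\le1$. So $(R+i)^{-1}b=\int_0^1b(t\,\cdot)t^{i-1}dt$ defines a bounded operator for $i=0,1,2,\dots$. Consequently the operators $R^mD^{-1}$ and $Q=\prod_{i=1}^{2m}R(R+i)^{-1}$ are bounded, with bounded inverses, in both norms. Proposition~\ref{prop:nehari}, applied to $R^mD^{-1}b$, now gives
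\begin{equation}\label{eq:nec}
[b]_m\lesssim\|b\|_{\Han}.
\end{equation}

Next let $f,g$ be polynomials, and put $\Lambda=1+R$ and $\ell(F)=\int F\,\overline{R^mb}\,\delta^{2m-d}dv$. By the Cauchy--Schwarz inequality,
\[
|\ell(\Lambda^\zeta f\cdot\Lambda^{m-\zeta}g)|\lesssim[b]_m\|f\|\|g\|
\]
on the lines $\Re\zeta=0$ and $\Re\zeta=m$. By the three lines theorem this also holds between them. Let $h=R^{-1}(fRg)$, with $h(0)=0$. Leibniz's rule expresses $R^mh$ as a combination of the products $R^jf\cdot R^{m-j}g$, so $|\ell(R^mh)|\lesssim[b]_m\|f\|\|g\|$. But $\ell(R^mh)=c\la h,Qb\ra$ for a constant $c>0$. Replacing $b$ by $Q^{-1}b$, we obtain
\begin{equation}\label{eq:para}
|\la R^{-1}(fRg),b\ra|\lesssim[b]_m\|f\|\|g\| .
\end{equation}
Adding the same inequality with $f$ and $g$ interchanged gives $\|b\|_{\Han}\lesssim[b]_m$. Together with \eqref{eq:nec} and Lemma~\ref{lem:orders}, this proves (b).

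By \eqref{eq:nec}, \eqref{eq:para} and duality,
\[
\|R^{-1}(fRg)\|_{\cH\odot\cH}\lesssim\|f\|\|g\|
\]
for polynomials, and by continuity for all $f,g\in H^2_d$. If $h$ is as in (a), it follows that $\|h\|_{\cH\odot\cH}\le|h(0)|+C_d\sum\|f_i\|\|g_i\|$. The Jury--Martin--Hartz factorization completes the proof.
\end{proof}

\end{document}
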